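\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\tube}{\mathbb{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dP}{d_{\mathbf P}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
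\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{The Pressure Diameter of Spaces of Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 3$, we prove that the space of marked Schottky groups of rank $r$ has finite diameter in the pressure metric, and that $\Out(F_r)$ fixes a point of its completion. This is the counterpart for Kleinian groups of a conjecture of Aougab, Clay, Hamed and Rieck about outer space. More generally, the deformation space of any convex cocompact hyperbolic $3$-manifold $M$ with $\chi(M)\leq -2$ has pressure diameter bounded in terms of $\chi(M)$ alone. Bers slices in genus at least $3$ are bounded as well.
\end{abstract}

\maketitle

\section{Introduction}

Every closed hyperbolic surface has a pants decomposition whose length is bounded in terms of its genus~\cite{Bers}. Starting from this theorem of Bers, Brock~\cite{Brock} showed that the Weil--Petersson metric on Teichm\"uller space is quasi-isometric to the pants graph. In particular, its diameter is infinite. By work of Thurston, Wolpert~\cite{Wolpert} and McMullen~\cite{McM}, this metric can be defined using only entropy and the lengths of closed geodesics. The same definition therefore gives a \emph{pressure metric} on many other deformation spaces, including quasi-Fuchsian space~\cite{BT,Bridgeman}, spaces of convex cocompact and Anosov representations~\cite{BCLS}, and spaces of metric graphs~\cite{PS,ACR}. A basic problem is to decide how much large-scale geometry these metrics retain; see the questions in~\cite{BCS,ACR}.

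For the outer space of the free group $F_r$, Aougab, Clay and Rieck~\cite{ACR} found a global fixed point in the completion when $r\geq4$, and they asked whether the whole space is bounded. Aougab, Clay and Hamed~\cite{ACH} state this as a conjecture. As a step toward it they prove a version of Bers' theorem: a graph of unit entropy and rank at least $3$ has a proper subgraph of definite entropy. Their aim is to travel from an arbitrary point, along a path of bounded length, to a point at which a subgroup carries all of the entropy.

We carry out this program for Kleinian groups. The space that corresponds to outer space is \emph{Schottky space}, the space of conjugacy classes of faithful convex cocompact representations $F_r\to\PSL_2(\CC)$. Metric graphs appear at its infinity, where they govern the asymptotics of entropy~\cite{DM,LMPT}.

\begin{theorem}\label{thm:schottky}
For each $r\geq3$, Schottky space of rank $r$ has finite diameter in the pressure metric, and $\Out(F_r)$ fixes a point of its metric completion.
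\end{theorem}

This is a case of a theorem about $3$-manifolds. Let $M$ be a compact oriented $3$-manifold with $\chi(M)<0$ whose interior has a convex cocompact hyperbolic metric, and let $CC(M)$ be the quasiconformal deformation space of that metric. The conformal boundary gives a holomorphic covering $\calT(\partial M)\to CC(M)$ from Teichm\"uller space; see~\cite{CM}. We pull the pressure metric back by this covering. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a union of components of $\partial M$ with $\chi(S)\leq-4$, and fix a conformal structure on $\partial M- S$. Then the diameter of $\calT(S)$ in the pressure path metric is at most a constant that depends only on $\chi(M)$.

In particular, $CC(M)$ has finite pressure diameter whenever $\chi(M)\leq-2$. In that case its completion contains a point fixed by every orientation-preserving homeomorphism of $M$.
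\end{theorem}

Theorem~\ref{thm:schottky} follows by taking $M$ to be a handlebody, since every element of $\Out(F_r)$ is induced by such a homeomorphism. Theorem~\ref{thm:main} also covers acylindrical manifolds, with a bound that is independent of their volume, and Bers slices of genus at least $3$ in their intrinsic path metrics.

The closest earlier result is due to Fioravanti, Hamenst\"adt, J\"ackel and Zhang. As reported in~\cite{BHMM}, they showed that quasi-Fuchsian space has finite pressure diameter. This is the case in which $M$ is a product and $S=\partial M$. I have not seen their proof, and their result is not used here. For Hitchin components, Blayac, Hamenst\"adt, Marty and Monti~\cite{BHMM} found bounded subsets of the Fuchsian locus that have infinite Weil--Petersson diameter.

Several ideas in the proof come from earlier work. Bridgeman and Taylor~\cite{BT,Bridgeman} used the pluriharmonicity of length functions to study the pressure form. The use of Harnack's inequality for the reciprocal of dimension goes back to Astala~\cite{Astala}; see also~\cite{FRY}. Section~\ref{sec:cylinders} is modeled on the edge blow-up of~\cite{ACH}, in which the change in entropy is controlled by the equilibrium measure of the edge. Finally, once one piece carries all of the entropy, a disjoint piece can be deformed at no cost. This principle is from~\cite{ACR}, and it also appears in~\cite{BHMM}.

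Our paths leave the part of Schottky space that resembles outer space, so Theorem~\ref{thm:schottky} does not imply the conjecture for graphs. The hypothesis $\chi(S)\leq-4$ excludes only a connected surface of genus two, and it is used only in Section~\ref{sec:proof}. We expect that it is not needed.

\begin{conjecture}
The space $CC(M)$ also has finite pressure diameter when $\chi(M)=-1$.
\end{conjecture}

\subsection*{Outline of Paper}
Section~\ref{sec:prelim} shows that a path is short whenever the reciprocal of entropy is nearly harmonic around it, and makes three computations with small subgroups. Section~\ref{sec:cylinders} bounds the change in entropy caused by stretching a long cylinder in the conformal boundary. Section~\ref{sec:handlebodies} treats the Schottky groups that resemble graphs. Section~\ref{sec:reduction} combines these results to reduce the theorem to the thick part of Teichm\"uller space. In Section~\ref{sec:torus} we degenerate a one-holed torus to obtain a point of the completion at bounded distance. Section~\ref{sec:proof} identifies these points with one another and finishes the proof.

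\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ and $S$ are as in Theorem~\ref{thm:main}, and $\calT=\calT(S)$. The letters $C,c,\alpha$ denote positive constants that may change from line to line. They depend only on $\chi(M)$ and on any parameters that are explicitly fixed. ``Bounded'' and $\asymp$ refer to such constants.

\subsection{Kleinian groups}
A point $X\in\calT$ determines a Kleinian group $\Gamma\cong\pi_1M$ with limit set $\Lambda$, domain of discontinuity $\Omega$ and quotient $N=\HH^3/\Gamma$. The translation length $\ell_X(\gamma)$ of a nontrivial element is a positive pluriharmonic function of $X$. The \emph{entropy} $\delta=\delta(X)\in(0,2)$ is the growth rate of the closed geodesics of $N$, or equivalently the critical exponent of $\Gamma$. We put
\[ u=1/\delta>1/2. \]
For any nonelementary Kleinian group, the bottom of the spectrum of the Laplacian is $\lambda_0=\delta(2-\delta)$ if $\delta\geq1$, and $\lambda_0=1$ otherwise~\cite{Sul87}. The critical exponent is lower semicontinuous under algebraic convergence~\cite{BJ}.

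A \emph{meridian} is an essential simple closed curve on $S$ that is trivial in $\Gamma$. A subsurface is \emph{incompressible} if its fundamental group injects into $\Gamma$. By the loop theorem, a pair of pants or a one-holed torus is incompressible as soon as its image in $\Gamma$ is nonabelian.

A loxodromic $g$ of complex length $\lambda$ has quotient torus $\CC/\calL_g$, where $\calL_g=\lambda\ZZ+2\pi i\ZZ$. If an annulus of modulus $H$ embeds in this torus with core class $v\neq0$, then
\begin{equation}\label{eq:modulus}
H|v|^2\leq\operatorname{area}(\CC/\calL_g)=2\pi\re\lambda .
\end{equation}
In particular, if $g\neq1$ is represented by the core of an annulus of modulus $H$ in $X$, then $|\lambda|\leq2\pi/H$ for a suitable choice of $\lambda$.

Let $\omega_y$ be the visual probability measure at $y\in\HH^3$. For a geodesic $\sigma$, let $\mu_\sigma$ be the Beltrami differential that equals $(z/\bar z)\,d\bar z/dz$ when the endpoints of $\sigma$ are $0$ and $\infty$. If $X_\zeta$ is the deformation of $X$ with Beltrami differential $\zeta\mu$, then for real $\zeta$
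\begin{equation}\label{eq:gardiner}
\frac{d}{d\zeta}\Big|_{\zeta=0}\ell_{X_\zeta}(\gamma)=2\int_\gamma\Big(\int\re(\mu/\mu_\gamma)\,d\omega_y\Big)\,dy .
\end{equation}
Here $y$ runs over one period of the axis of $\gamma$. This is Gardiner's formula $\dot\lambda=\frac1\pi\int\mu z^{-2}\,dA$, with the integral taken over a fundamental annulus, combined with the identity $\int_0^\infty d\omega_{(0,t)}\,dt/t=dA/(2\pi|z|^2)$.

\subsection{The pressure metric}
Let $I(X,X')$ be the limit, as $T\to\infty$, of the average of $\ell_{X'}(\gamma)/\ell_X(\gamma)$ over the closed geodesics with $\ell_X(\gamma)\leq T$. The functions $\delta$ and $I$ are real analytic, and
\[ J(X,X')=\frac{\delta(X')}{\delta(X)}I(X,X')\geq1=J(X,X). \]
The \emph{pressure form} at $X$ is the Hessian of $J(X,\cdot)$ at $X$; see~\cite{BCLS}. We write $\dP$ for the resulting path pseudometric on $\calT$, and $\widehat\calT$ for the associated complete metric space.

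The function $u_X=u(X)I(X,\cdot)$ is pluriharmonic, since it is a limit of positive pluriharmonic functions. We have $u_X\geq u$, with equality at $X$, and
\begin{equation}\label{eq:hessian}
\|v\|^2=\frac{\Hess(u_X-u)(v,v)}{u(X)},\qquad v\in T_X\calT .
\end{equation}
Since $u=\inf_Xu_X$, both $u$ and $u-\frac12$ obey Harnack's inequality on holomorphic discs.

\begin{lemma}\label{lem:length}
Let $U\subset\CC$ be a domain, $\sigma\subset U$ a compact segment, and $U\to\calT$ a holomorphic map. Suppose that $h$ is harmonic on $U$, that $h\leq u$ on $U$, and that $u-h\leq\eta u$ on $\sigma$. Then the image of $\sigma$ has pressure length at most $C\sqrt\eta$, where $C$ depends only on the similarity class of $(U,\sigma)$. The same conclusion holds if instead $|u-h|\leq\eta\max_\sigma u$ on $U$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=[0,1]$. By Harnack's inequality, $u\asymp u(0)$ on $\sigma$. For $s\in\sigma$, the harmonic function $u_s-h$ is nonnegative on $U$ and is at most $\eta u(s)$ at $s$. Its first two derivatives at $s$ are therefore $O(\eta u(0))$. Since $(u-h)'(s)=(u_s-h)'(s)$, formula~\eqref{eq:hessian} gives
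\[ \int_0^1u\,\|\partial_s\|^2\,ds=\int_0^1(u_s-h)''(s)\,ds-\big[(u-h)'\big]_0^1\leq C\eta\,u(0). \]
Now apply Cauchy--Schwarz. For the last statement, subtract $\eta\max_\sigma u$ from $h$.
\end{proof}

Apply Harnack's inequality, and Lemma~\ref{lem:length} with $h=\frac12$, to a disc of Beltrami differentials. This shows that if $X'$ is $K$-quasiconformal to $X$, then
\begin{equation}\label{eq:qc}
\delta(X')\leq K\delta(X)\qquad\text{and}\qquad \dP(X,X')\leq C(K)\sqrt{2-\delta(X)} .
\end{equation}
We will also use the lemma for the segment $[\tau,2\tau]$ in the disc $U_\tau=\{|s-3\tau/2|<\tau\}$.

\subsection{Bers' theorem and plumbings}\label{subsec:plumbing}
A \emph{$B$-plumbing} of $X$ is a piecewise smooth conformal metric in which $X$ is a union of
\begin{itemize}
\item pairs of pants, each $B$-bilipschitz to a fixed one, and
\item Euclidean cylinders $A_e$ of circumference $1$ and \emph{height} $H_e\geq1/B$, one for each curve $e$ of the pants decomposition.
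\end{itemize}
By Bers' theorem, every multicurve of bounded hyperbolic length extends to a pants decomposition of bounded length. Slightly shrunken standard collars then give a $B$-plumbing with $B$ bounded; see~\cite[Chapters 4 and 5]{Buser}. In particular, every $X$ has a $B_0$-plumbing, with $B_0$ depending only on $\chi(M)$. If all heights are bounded, then $X$ lies in a definite thick part of $\calT$. We may give a cylinder any complex modulus $s$, meaning height $\re s>0$ and additional twist $\im s$. The resulting surface depends holomorphically on $s$.

Suppose that $e$ is a meridian of large height. A lift of $A_e$ is the image of a univalent map $f$ of a round annulus, and we may assume that it separates $0$ from $\infty$ with winding number one. By Koebe's theorem, $zf'/f$ is bounded away from the two ends. Its constant Laurent coefficient is $1$, so $zf'/f-1$ decays exponentially with the distance from the ends. After trimming a bounded amount from $A_e$ and enlarging $B$, we may therefore assume the following. Each lift of $A_e$ is M\"obius equivalent to
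\[ \{0\leq\log|z|\leq L_e\},\qquad L_e=2\pi H_e, \]
and the larger annuli $\{-1\leq\log|z|\leq L_e+1\}$ are disjoint and lie in $\Omega$.

We call such a cylinder a \emph{neck} of length $L_e$. The two planes spanning the boundary circles of a lift bound a \emph{slab}. Its \emph{axis} meets these planes in two points, the \emph{gates}. There are limit points on both sides of a slab. A geodesic with endpoints in $\Lambda$ either misses the slab or crosses it. In the second case, at depth $s$ in the slab it is within $Ce^{-s}$ of the axis.

Let $\calI_B\subset\calT$ be the set of points having a $B$-plumbing in which some pair of pants is incompressible. Call a set $\calN$ of meridians of a plumbing \emph{elementary} if every component of $S-\calN$ has abelian image in $\Gamma$. The empty set is not elementary, because the kernel of $H_1(S;\QQ)\to H_1(M;\QQ)$ is isotropic and abelian subgroups of $\Gamma$ are cyclic.

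\begin{lemma}\label{lem:dichotomy}
Let $\calN$ be a set of meridians of a $B$-plumbing of $X$ that includes all those of height greater than $B$. If $\calN$ is not elementary, then $X\in\calI_{B'}$, where $B'$ depends only on $B$ and $\chi(M)$.
\end{lemma}

\begin{proof}
Remove the cylinders of $\calN$ and the cylinders of all non-meridians. Suppose that every remaining component has abelian image. Two of them that are joined along a non-meridian have the same axis. Then the group of each component of $S-\calN$ is trivial or preserves an axis, so $\calN$ is elementary, contrary to assumption.

Hence some remaining component $W$ has nonabelian image. It is uniformly bilipschitz to one of finitely many model surfaces. In each model, fix an embedded rose that generates the fundamental group. Two of the petals do not commute in $\Gamma$, so a regular neighborhood of their union is an incompressible pair of pants or one-holed torus. In either case we obtain an incompressible pair of pants from a finite list. Its boundary has bounded extremal length, and hence bounded hyperbolic length.
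\end{proof}

\subsection{Computations with entropy}

\subsubsection{Cyclic Groups}
Let $g$ be loxodromic, and let $l_1\leq l_2$ be the successive minima of $\calL_g$. Given $x,x'\in\HH^3$, let $R,R'$ be their distances from the axis, each replaced by $1$ if it is smaller. Put
\[ \varrho(r)=\min\{1,e^{(r-R-R')/2}\},\qquad \Phi(r)=\log\max\Big\{1,\frac{\varrho(r)}{l_1},\frac{\varrho(r)^2}{l_1l_2}\Big\}. \]
The function $\Phi$ is $1$-Lipschitz. It is convex for $r\leq R+R'$ and constant afterwards.

\begin{lemma}\label{lem:cyclic}
Let $n(r)$ count the integers $j$ with $d(x,g^jx')\leq r$, with or without $j=0$. Then $n(r)\leq C(1+r)e^{\Phi(r)}$ for $r\geq0$, and $n(r+C)\geq ce^{\Phi(r)}$ whenever $n(r)>0$.
\end{lemma}

\begin{proof}
After moving $x$ and $x'$ by at most $1$, their distances from the axis are $R$ and $R'$. The law of cosines gives
\[ e^{d(x,g^jx')}\asymp e^{|R-R'|}+e^{R+R'}|\sinh(w_j/2)|^2,\qquad w_j=w_0+j\lambda\in\CC/2\pi i\ZZ . \]
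The number of $v\in\calL_g$ with $|v|\leq\varrho(r)$ is comparable to $e^{\Phi(r)}$. The points $w_j$ counted by $n(r)$ lie in $C(1+r)$ discs of radius $\varrho(r)/2$, which proves the upper bound. Adding any such $v$ to one of these $w_j$ gives a distance of at most $r+C$. At most one of the resulting indices is excluded, and at least one is not. This proves the lower bound.
\end{proof}

\subsubsection{The Pair of Pants}

\begin{lemma}\label{lem:pants}
If each boundary curve of an incompressible pair of pants is the core of an annulus of modulus at least $H$ in $X$, then $\delta(X)\geq1-CH^{-1/6}$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large. Let $a,b,ab$ be the boundary elements. By~\eqref{eq:modulus}, we can lift $a,b$ to $\SL_2(\CC)$ with eigenvalues $1+O(1/H)$, and then $\tr ab=\pm2+O(1/H)$. The sign is negative. Otherwise $\tr[a,b]$ would be near $2$, contrary to J{\o}rgensen's inequality $|\tr^2a-4|+|\tr[a,b]-2|\geq1$~\cite{Jor}.

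Conjugate so that $a$ is upper triangular with corner entry $2$ and $b$ is lower triangular. Then $a$ and $b^{-1}$ are within $C/H$ of $P^2$ and $Q^2$, where $P=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $Q=P^{T}$. The group $G=\langle P^2,Q^2\rangle$ is free and has index $12$ in $\SL_2(\ZZ)$. Let $\rho\colon G\to\langle a,b\rangle$ be the isomorphism taking $P^2,Q^2$ to $a,b^{-1}$. Fix coset representatives $s$, including the identity, and extend $\rho$ to a function on $\SL_2(\ZZ)$ by $\rho(\gamma s)=\rho(\gamma)s$. For every $g$, the matrix $\rho(g)^{-1}\rho(gP)$ is within $C/H$ of $P$, and similarly for $Q$.

Let $D=\lfloor H^{1/6}\rfloor$, and let $g$ be a product of $k$ blocks $P^iQ^j$ with $1\leq i,j\leq D$. Each block has positive integer entries, and its subwords have norm $O(D^2)$. Thus $\rho(g)$ is a product of $k$ perturbed blocks, in each of which the entries have relative error at most $CD^5/H\leq C/D$. Since $\|g\|\geq2^k$ in the Frobenius norm,
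\[ \|\rho(g)\|\leq(1+C/D)^k\|g\|\leq\|g\|^{1+C/D}. \]
The numbers whose continued fraction digits are at most $D$ form a set of dimension at least $1-C/D$~\cite{Jarnik}. For each $k$, this set is covered by intervals indexed by the words $g$, of lengths $\asymp\|g\|^{-2}$. Hence $\sum_g\|g\|^{-2t}$ diverges for $t<1-C/D$. After enlarging $C$, so does the Poincar\'e series of $\langle a,b\rangle$.
\end{proof}

\subsubsection{The Punctured Torus}
Let $Y$ be a one-holed torus. A \emph{punctured torus group} is a discrete faithful representation $\pi_1Y\to\SL_2(\CC)$ for which the boundary has trace $-2$. The nonseparating simple closed curves of $Y$ are the vertices of the Farey graph.

\begin{lemma}\label{lem:torus}
Fix $K\geq10$. Every punctured torus group has the following properties.
\begin{enumerate}
\item Each curve $\gamma$ is within Farey distance $C\log(2+\ell(\gamma))$ of a curve with $|\tr|\leq10$.
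\item If two curves with $|\tr|\leq K$ are at Farey distance $n\geq2$, then $2-\delta\leq Cn^{-2}\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x=\tr\gamma=\xi+\xi^{-1}$ has $|x|>10$. The neighbors of $\gamma$ have traces $A_+\xi^j+A_-\xi^{-j}$, $j\in\ZZ$, where $A_+A_-=x^2/(x^2-4)$~\cite{Bow}. One of them therefore has $|\tr|\leq3\sqrt{|x|}$. Passing to that neighbor at least halves $\log(|x|/9)$, and we iterate.

(2) We may assume that $n$ is large. We construct a test function for $\lambda_0$. Normalize the boundary element to be $z\mapsto z+1$. Let $N_0$ be the quotient manifold with the cusp $\{t>2\}$ removed. Then $N_0\cong Y\times\RR$ by Bonahon's theorem~\cite{Bon}.

The curves with $|\tr|\leq K$ span a connected subgraph of the Farey graph~\cite[Theorem 1]{Bow}, so this subgraph has at least $n$ edges. Each edge gives a generating pair with bounded traces. By the Markov equation and~\cite{Jor}, these pairs lie in a compact set of punctured torus groups, up to conjugacy. Each pair is thus represented by loops of bounded length based at a point $p_j\in\partial N_0$. Fill in these loops and the horocycle through $p_j$ by coning, and push the result vertically out of the cusp. This gives a homotopy equivalence $(Y,\partial Y)\to(N_0,\partial N_0)$ whose image $\Sigma_j$ lies in a ball of bounded radius about $p_j$. The set $\Sigma_j$ separates the two ends of $N_0$.

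The injectivity radius at $p_j$ is bounded below, so only boundedly many loops of bounded length are based there. Hence a ball of bounded radius contains $p_j$ for only boundedly many $j$. We can therefore select $k\geq cn$ of the $\Sigma_j$ whose closed unit neighborhoods $V_j\subset N_0$ are disjoint. Each $V_j$ has volume $\asymp1$, and $V_j\cap\partial N_0$ has bounded area.

Let $O_j$ be the component of $N_0-\Sigma_j$ that contains the lower end. Put
\[ G=\sum_j\min\{1,d_{N_0}(\cdot,O_j)\},\qquad F=\min\{G,k-G\}/k . \]
The function $G$ is $0$ near one end and $k$ near the other. It takes integer values outside the $V_j$, and on each $V_j$ it stays between two consecutive integers. Every interval between consecutive integers in $[0,k]$ must occur. So $F$ has compact support in $N_0$, and
\[ \int_{N_0}F^2\geq ck,\qquad\int_{N_0}|\nabla F|^2\leq C/k . \]

It remains to extend $F$ over the cusp, where we use coordinates $(x,y,t)\in\RR/\ZZ\times\RR\times[2,\infty)$. Let $\bar F(y)$ be the average of $F(x,y,2)$ over $x$. Then $\|\bar F'\|_2^2\leq C/k$ and $\|\bar F'\|_1\leq C$. Interpolate linearly from $F$ to $\bar F$ on $2\leq t\leq3$. By the Poincar\'e inequality on the circle, this adds energy at most $C/k$. For $t\geq3$, put $F=\int\bar F(y+(t-3)s)\psi(s)\,ds$, where $\psi$ is a fixed bump function of integral $1$. By Young's inequality, this adds energy at most
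\[ C\int_3^\infty\min\Big\{\frac1k,\frac1{t-3}\Big\}\frac{dt}t\leq\frac{C\log k}k . \]
The extension lies in $L^2$. Therefore $\lambda_0\leq Ck^{-2}\log k<1$, and $2-\delta\leq\lambda_0$.
\end{proof}

\section{Equilibrium Measure Bounds on Long Cylinders}\label{sec:cylinders}

Let $m$ be the probability measure of maximal entropy for the geodesic flow, projected to the convex core of $N$. The next proposition plays the role of the bounds in~\cite{ACH} on the equilibrium measure of an edge.

\begin{proposition}\label{prop:measure}
Suppose that $\delta>1$, and put $\kappa=(\delta-1)(2-\delta)$. Let $A\subset X$ be an essential cylinder of modulus $H$. Let $\omega(y)$ be the visual measure at $y$ of the preimage in $\Omega$ of the middle third of $A$. Then
\[ \int\omega\,dm\leq C\kappa^{-6}H^{-1/10}. \]
\end{proposition}

\begin{proof}
We may assume that $H$ is large. Fix a small Margulis constant $\epsilon_0$, and call a point \emph{thick} if it lies in no open Margulis tube.

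Let $\nu_x$ be the Patterson--Sullivan measures and let $\phi(x)=\nu_x(\Lambda)$. Then $m$ is the product of arc length with the measure
\[ d\hat m(\sigma)=\cosh^{2\delta}d(x,\sigma)\,d\nu_x(\sigma^-)\,d\nu_x(\sigma^+) \]
on oriented geodesics, for a suitable normalization of $\nu$~\cite{Sul79,Rob}. Thus $\phi(x)^2=\int\cosh^{-2\delta}d(x,\sigma)\,d\hat m$. Integrating over $N$ gives
\[ \int_N\phi^2=2\pi\int_0^\infty\cosh^{1-2\delta}r\,\sinh r\,dr=\frac{\pi}{\delta-1}. \]
As $\log\phi$ is $2$-Lipschitz, we have $\phi^2\leq C/\kappa$ at thick points. The shadow of $\ball(p',1)$, seen from any point of $\ball(p,1)$, has $\nu_p$-measure at most $C\phi(p')e^{-\delta d(p,p')}$, and the same bound holds for the union of these shadows. For thick $p,p'\in\HH^3$ we obtain
\begin{equation}\label{eq:shadow}
\hat m\{\text{geodesics meeting }\ball(p,1)\text{ and }\ball(p',1)\}\leq C\kappa^{-1}e^{-\delta d(p,p')}.
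\end{equation}

\emph{The meridian case.} Trim $A$ to a neck of length $L=2\pi H-O(1)$. The middle third lies in $0.3L\leq\log|z|\leq0.7L$. From a point outside the part of the slab between levels $0.2L$ and $0.8L$, its visual measure is at most $Ce^{-L/5}$ times that of the whole lift of $A$. The lifts are disjoint, so $\omega\leq Ce^{-L/5}$ outside these smaller slabs. The points of the axis at levels $0.1L$ and $0.9L$ are thick. By~\eqref{eq:shadow}, the smaller slab has measure at most $C\kappa^{-1}Le^{-0.8L}$. This proves the proposition for meridians.

From now on, the core of $A$ represents some $g\neq1$. We proceed in three steps.

\emph{Step 1: $\omega$ is small away from the deep part of the tube of $g$.} Parametrize a lift of $A$ by a univalent map $f$ of the strip $|\im\zeta|<1/2$ with $f(\zeta+1/H)=gf(\zeta)$. Normalize so that $\infty\in\Lambda$, $f(0)=0$ and $f'(0)=1$, and put $x_0=(0,1)\in\HH^3$. By Koebe's distortion theorem, $g$ is within $C/H$ of the identity. So $\ball(x_0,1)$ lies in the Margulis tube $\tube$ of $g$.

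The set $Q=f([0,1/H)\times[-\frac16,\frac16])$ is bounded, has area $\asymp1/H$, and has distance at least $c$ from $\Lambda$. Its translates partition the preimage of the middle third. For $y$ in the convex hull of $\Lambda$, it follows that
\begin{equation}\label{eq:green}
\omega(y)\leq\frac CH\,w(y),\qquad\text{where } w(y)=\sum_{\gamma\in\Gamma}e^{-2d(\gamma y,x_0)} .
\end{equation}
If $d(x_0,\gamma x_0)\leq2$, then $\omega_{x_0}(\gamma Q)\geq c/H$, so there are at most $CH$ such $\gamma$. The function $b=\sum_\gamma\mathbf 1_{\ball(\gamma x_0,1)}$ on $N$ therefore satisfies $\|b\|_2\leq C\sqrt H$. The formula for the Green's function of $\HH^3$ shows that $w\asymp(-\Delta)^{-1}b$. Hence $\|w\|_2\leq C\lambda_0^{-1}\sqrt H$.

Since $\log w$ is $2$-Lipschitz and $\lambda_0\geq\kappa$, we get $w\leq C\kappa^{-1}\sqrt H$ at thick points. The same bound holds in every tube other than $\tube$, by the maximum principle for $(-\Delta)^{-1}b$. Let $\tube'$ be the part of $\tube$ at distance more than $\frac18\log H$ from $\partial\tube$. The Lipschitz bound and~\eqref{eq:green} now give
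\begin{equation}\label{eq:shallow}
\omega\leq C\kappa^{-1}H^{-1/4}\quad\text{on the convex core outside }\tube' .
\end{equation}

\emph{Step 2: the part of $\partial\tube$ in the convex core is covered by $C/\kappa$ unit balls.} Let $g_0$ generate the group of the tube. Work in $\HH^3/\langle g_0\rangle$, and take a maximal $1$-separated set $\{p_i\}$ in this part of $\partial\tube$. The tube has large radius, so the sets $\ball(p_i,\frac12)\cap\tube$ have definite volume, and they are disjoint in $N$. Hence the balls of radius $5$ about the $p_i$ have bounded overlap in $N$. Their lifts to $\HH^3$ project with bounded multiplicity, since the $p_i$ are thick.

Let $p$ be a lift of $p_i$. If $\ball(p,1)$ lies in the convex hull, it accounts for a definite volume of the core. Suppose that it does not. The hull contains $p$, a translate of $p$ at distance $\epsilon_0$ on the same tube boundary, and the point at distance $1$ from $p$ toward the axis. These three points span a triangle of definite area. There is a support plane within distance $1$ of $p$. So some $y\in\ball(p,5)$ is at distance at least $1$ from the hull and at least $\frac12$ from the plane of the triangle. Every segment from $y$ to the triangle crosses the boundary of the hull. That boundary therefore has definite area in $\ball(p,5)$.

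The boundary of the convex core has area $2\pi|\chi(\partial M)|$. By Canary's inequality~\cite[Theorem A]{Can}, the core has volume at most $C|\chi(\partial M)|/\lambda_0$. So there are at most $C/\kappa$ points $p_i$.

\emph{Step 3: the measure of $\tube'$.} Let $l_1\leq l_2$ be the successive minima of $\calL_{g_0}$, and let $R$ be the radius of $\tube$. The cylinder $A$ embeds in $\CC/\calL_{g_0}$, so~\eqref{eq:modulus} gives $l_1\leq2\pi/H$ and $l_2\geq Hl_1$. The element corresponding to a shortest vector moves the points of $\partial\tube$ by at least $\epsilon_0$, so $e^{-R}\leq Cl_1$. For lifts of $p_i$ and $p_j$, Lemma~\ref{lem:cyclic} now reads
\[ n(r)\leq C(1+r)\big(e^{r/2}+e^r/H\big). \]
An excursion into $\tube$ that reaches $\tube'$ has length at least $\frac14\log H$. Sum~\eqref{eq:shadow} over the possible entry and exit balls, weighting each term by the length of the excursion. This gives
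\[ m(\tube')\leq C\kappa^{-3}\sum_{r\geq\frac14\log H-2}(1+r)^2\big(e^{r/2}+e^r/H\big)e^{-\delta r}\leq C\kappa^{-6}H^{-1/10}, \]
where $r$ runs over integers. Together with~\eqref{eq:shallow}, this completes the proof.
\end{proof}

The bound degenerates as $\delta$ approaches $1$ or $2$. After integration, this costs only a smaller exponent.

\begin{corollary}\label{cor:osc}
Let $X(s)$ be obtained by giving the same complex modulus $s$ to each of a collection of disjoint, pairwise non-isotopic, essential cylinders. Then the oscillation of $\max\{1,\delta(X(s))\}$ on $U_\tau$ is at most $C\tau^{-1/70}$.
\end{corollary}

\begin{proof}
A unit change in $s$ is represented infinitesimally by a Beltrami differential of norm $O(1/\tau)$ supported on the middle thirds. The functions $u$ and $u_X$ have the same derivative at $X$, and closed geodesics equidistribute to $m$~\cite{Rob}. So~\eqref{eq:gardiner} and Proposition~\ref{prop:measure} give
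\[ (\delta-1)^6(2-\delta)^6\,|\nabla_s\delta|\leq C\tau^{-1-1/10} \]
wherever $\delta>1$. Integrate along a segment in $U_\tau$, and use the inequality $\int_a^b(x-1)^6(2-x)^6\,dx\geq c(b-a)^7$ for $1\leq a\leq b\leq2$.
\end{proof}

\section{Handlebodies}\label{sec:handlebodies}

Corollary~\ref{cor:osc} says nothing when $\delta$ is well below $1$. In this section we show that every point is at bounded distance from $\calI_B$, where Lemma~\ref{lem:pants} becomes available.

Let $\calN$ be an elementary set of necks. Call the components of the complement of their slabs in $\HH^3$ \emph{regions}. The regions and slabs form a tree, on which $\Gamma$ acts with trivial edge stabilizers. A component of the preimage in $\Omega$ of $X-\bigcup_{e\in\calN}A_e$ is cocompact under a cyclic or trivial group. It is therefore the complement of the fixed points of that group and the discs cut off by its boundary circles. It follows that the stabilizer $\Gamma_V$ of each region $V$ is cyclic or trivial. In particular, $\Gamma$ is free and $M$ is a handlebody.

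\subsection{Small entropy}
Rescaling a metric graph does not change its normalized length function. We show that a Schottky group of small entropy can almost be rescaled. The main difficulty is the presence of very short closed geodesics.

\begin{proposition}\label{prop:small}
There is $\delta_0>0$ with the following property. If $\delta=\delta(X)\leq\delta_0$, then some $X'$ satisfies $\delta(X')\geq\frac32\delta$ and $\dP(X,X')\leq C\delta^\alpha$.
\end{proposition}

\begin{proof}
Take a $B_0$-plumbing. By the pigeonhole principle, there is $L\in[\delta^{-\alpha},\delta^{-1/2}]$ such that no height lies in $(L,L^3)$. Let $\calN$ consist of the meridians of height at least $L^3$.

The set $\calN$ is elementary if $\delta_0$ is small. Otherwise, shortening the other meridians to height at most $1$ is an $L$-quasiconformal deformation into some $\calI_{B}$, by Lemma~\ref{lem:dichotomy}. By Lemma~\ref{lem:pants}, a further bounded deformation has entropy at least $\frac12$. Then~\eqref{eq:qc} gives $\delta\geq c/L\geq c\sqrt\delta$, a contradiction. Trim the cylinders of $\calN$ to necks.

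If $\Gamma_V=\langle g\rangle$ is nontrivial, let $\epsilon=\ell(g)$ and $b_V=\max\{0,\log(1/\epsilon)\}$. If $\Gamma_V$ is trivial, let $b_V=0$. We need two estimates.
\begin{enumerate}
\item[(a)] The gates of $V$ are within $C(L+b_V)$ of the axis of $\Gamma_V$, or of each other if $\Gamma_V$ is trivial.
\item[(b)] If $b_V>0$, the axes of distinct translates of $V$ are at distance at least $b_V/\delta-2$.
\end{enumerate}

To prove (a), we use the nearest point retraction from $\Omega$ to the convex hull. It is $1$-Lipschitz for the hyperbolic metric of each round disc in $\Omega$; see~\cite{KP}. By Koebe's theorem, it is then $4$-Lipschitz for the hyperbolic metric of each simply connected subdomain. It takes the boundary circles of a lifted neck to within bounded distance of the gates.

Let $Z$ be the component of the complement of the necks that corresponds to $V$. Cover its pants and meridian cylinders by $CL$ small discs. A non-meridian cylinder in $Z$ has height at most $2\pi/\epsilon$ by~\eqref{eq:modulus}, and its lifts are strips. Subdivide it dyadically from each end into $C(1+b_V)$ pieces. Each piece has a fundamental domain of bounded diameter in the hyperbolic metric of the strip. Consequently, there is a connected set in the lift of $Z$ whose $\Gamma_V$-translates cover that lift, and whose retraction has diameter at most $C(L+b_V)$. This proves (a) if $\Gamma_V$ is trivial. Otherwise the set meets one of its nontrivial translates, so each gate is moved a distance $D\leq C(L+b_V)$ by a nontrivial power of $g$. If the gate is at distance $R$ from the axis, then $\sinh(D/2)\geq\cosh R\,\sinh(\epsilon/2)$. This proves (a).

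To prove (b), suppose that two such axes are at distance $D$. Then there are $w\notin\Gamma_V$ and a point $p$ on the axis of $g$ with $d(p,wp)\leq D+1$. The elements $g,w$ do not commute, so they freely generate a free group. The elements $g^jw$ with $0\leq j\leq1/\epsilon$ therefore generate a free semigroup, and each moves $p$ by at most $D+2$. Hence $\delta\geq b_V/(D+2)$, which is (b).

Now define a $\Gamma$-invariant Beltrami differential $\mu$. On each lifted neck, with a length $L$ removed from each end, let $\mu=\mu_\sigma$, where $\sigma$ is the axis of the slab. Each remaining component of $\Omega$ corresponds to a region $V$. There we let $\mu=\mu_\sigma$, where $\sigma$ is the axis of $\Gamma_V$, or $\mu=0$ if $\Gamma_V$ is trivial.

Let $\gamma$ be a closed geodesic. Call a point $y$ of its lift \emph{good} in either of two cases:
\begin{itemize}
\item $y$ is at depth at least $2L$ in a slab;
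\item $y$ is in a region $V$, at distance at least $C_1(L+b_V)$ from the points where the geodesic enters and leaves $V$.
\end{itemize}
Take $C_1$ large. By (a), the second case occurs only when $\Gamma_V$ is nontrivial. In both cases the tangent line at $y$ is within $Ce^{-L}$ of a tangent line to the relevant axis $\sigma$, so $\int|\mu_\gamma-\mu_\sigma|\,d\omega_y\leq Ce^{-L}$. Moreover, $\mu=\mu_\sigma$ outside a set of visual measure $Ce^{-2L}$. In the second case this holds because the discs cut off by the slabs adjacent to $V$ are disjoint, and moving a distance $L$ into a slab multiplies the visual measure of such a disc by at most $Ce^{-2L}$. So the inner integral in~\eqref{eq:gardiner} is at least $1-Ce^{-L}$ at good points. It is at least $-1$ everywhere.

Each visit to a region $V$ accounts for a length at most $C(L+b_V)$ of points that are not good. Each visit is followed by a slab of length at least $L^3$. If $b_V\geq L$, then (a) and (b) show that successive entries into translates of $V$ are at least $b_V/(2\delta)$ apart. There are boundedly many orbits of regions. So the proportion of $\gamma$ that is not good is at most $C(L^{-2}+\delta)$, and for every $\gamma$
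\[ \frac d{d\zeta}\Big|_{\zeta=0}\log\ell_{X_\zeta}(\gamma)\geq2(1-\eta),\qquad\eta=C\delta^{\alpha}. \]

The function $\ell_{X_\zeta}(\gamma)/\ell_X(\gamma)$ is positive and harmonic on the unit disc, so it is the Poisson integral of a probability measure on the circle. The last inequality says that $\cos\theta$ has mean at least $1-\eta$ for this measure. Hence $|\theta|$ has mean $O(\sqrt\eta)$, and
\[ \frac{\ell_{X_\zeta}(\gamma)}{\ell_X(\gamma)}=\re\frac{1+\zeta}{1-\zeta}+O(\sqrt\eta)\qquad\text{for }|\zeta|\leq\tfrac34, \]
uniformly in $\gamma$. The same estimate follows for $u(X_\zeta)/u(X)$. Take $X'=X_{-1/3}$, where the main term is $\frac12$, and apply Lemma~\ref{lem:length}.
\end{proof}

\subsection{Definite entropy}

\begin{proposition}\label{prop:necks}
There is $B$ such that every $X$ with $\delta(X)\geq\delta_0$ is at bounded pressure distance from $\calI_B$.
\end{proposition}

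\begin{proof}
Take a $B_0$-plumbing. Trim all meridian cylinders above a fixed large height to necks, and call this set $\calN$. If $\calN$ is not elementary, then Lemma~\ref{lem:dichotomy} finishes the proof. If it is elementary, we shorten its necks proportionally until one has length $1$, delete that neck from $\calN$, and repeat. There are boundedly many stages, so it suffices to bound the length of one stage.

Let $X_t$ be the surface whose necks have complex lengths $ta_e$, where $\min a_e=1$ and $X=X_{t_0}$. The conjugating maps are M\"obius on each component of the complement in $\Omega$ of the lifted necks. So the necks stay round, and each region, with its gates and its stabilizer, is independent of $t$ up to isometry.

A \emph{turn} is a $\Gamma$-orbit of ordered pairs of distinct gates of one region. Its \emph{length} is the distance between the gates. Its \emph{type} is the pair $(e,e')$ of oriented necks through which it enters and leaves. Closed geodesics that cross $k\geq1$ slabs correspond to cyclic sequences of $k$ turns with matching types. If these turns have lengths $r_j$, then for $\re t\geq1$
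\begin{equation}\label{eq:lengths}
\ell_{X_t}(\gamma)=\sum_{j=1}^k\big(a_{e_j}\re t+r_j\big)+O(k).
\end{equation}
The other closed geodesics are the axes of the groups $\Gamma_V$, and they do not affect entropy. In particular, $\delta(X_t)\geq c$ for $1\leq t\leq t_0$.

We compare $\delta(X_t)$ with a finite problem. For each type, let $r^{(0)}$ be the least length of a turn. If $\Gamma_V$ is nontrivial, take $\Phi,R,R'$ from Lemma~\ref{lem:cyclic} and put $r^{(1)}=\max\{r^{(0)},R+R'\}$. Otherwise there is a single turn of that type, and we put $\Phi=0$ and $r^{(1)}=r^{(0)}$. By convexity, for every $s\geq0$,
\begin{equation}\label{eq:ends}
\max_{r\geq r^{(0)}}\big(\Phi(r)-sr\big)=\max_{i=0,1}\big(\Phi(r^{(i)})-sr^{(i)}\big).
\end{equation}
Form a directed graph whose vertices are the oriented necks. For each type $(e,e')$ and each $i\in\{0,1\}$, it has an edge from $e$ to $e'$ of length $a_ex+r^{(i)}$ and weight $\Phi(r^{(i)})$. Let $\delta_*(x)$ be the largest ratio of weight to length among directed cycles. It is attained on an embedded cycle. So where $\delta_*$ is positive, $1/\delta_*$ is the minimum of boundedly many affine functions of $x$. We claim that
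\begin{equation}\label{eq:tropical}
|\delta(X_t)-\delta_*(x)|\leq x^{-1/2}\qquad\text{for }x=\re t\geq C .
\end{equation}

For the lower bound, consider an optimal cycle with $k$ edges, weight $w$ and length $l\geq kx$. By Lemma~\ref{lem:cyclic}, each of its edges can be replaced by any of $ce^{\Phi(r^{(i)})}$ turns of length at most $r^{(i)}+C$. Repeating the cycle and using~\eqref{eq:lengths} gives $\delta\geq(w-Ck)/(l+Ck)$. Since $\delta<2$, it follows that $\delta_*\leq\delta+C/x$.

For the upper bound, put $\eta=x^{-1/2}$ and $s=\delta_*+\eta$, which is bounded. By Lemma~\ref{lem:cyclic} and~\eqref{eq:ends}, the turns of one type satisfy
\[ \sum e^{-s(a_ex+r)}\leq C\eta^{-2}e^{-\eta x}\max_{i=0,1}\exp\big(\Phi(r^{(i)})-\delta_*(a_ex+r^{(i)})\big). \]
The product of these maxima around any cycle is at most $1$. So the sum of $e^{-s\ell(\gamma)}$ over the geodesics that cross $k$ slabs is at most $(Cxe^{-\sqrt x})^k$. For large $x$ this is summable in $k$, so $\delta\leq s$. This proves~\eqref{eq:tropical}.

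Cover $[1,t_0]$ by dyadic intervals $[\tau,2\tau]$. For all but boundedly many of them, $\tau$ is large and $1/\delta_*$ is affine on $[\tau/2,5\tau/2]$. In that case $u$ is within $C\tau^{-1/2}$ of the harmonic function $1/\delta_*(\re t)$ on $U_\tau$. By Lemma~\ref{lem:length}, the interval has pressure length at most $C\tau^{-1/4}$. The endpoints of each remaining interval are at bounded distance by~\eqref{eq:qc}. The total is bounded.
\end{proof}

\section{Reduction}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Every point of $\calT$ is at bounded pressure distance from a surface whose hyperbolic systole is at least $c$.
\end{proposition}

\begin{proof}
Iterating Proposition~\ref{prop:small} and summing a geometric series, we reach $\delta\geq\delta_0$ within bounded distance. By Proposition~\ref{prop:necks} and~\eqref{eq:qc}, we may then assume that $X$ has a $B$-plumbing with an incompressible pair of pants $P$, and that all heights are at least $1$. Let $H_{\max}$ be the largest height.

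We deform $X$ in two stages. First give each curve $e$ of $\partial P$ the height $\max\{H_e,s\}$, as $s$ increases from $1$ to $H_{\max}$. Then replace the resulting height $H_e$ of every curve by $\min\{H_e,s\}$, as $s$ decreases from $H_{\max}$ to $1$. At the end all heights are $1$, so the systole is bounded below.

This path consists of boundedly many pieces. On each piece, a fixed collection of cylinders has height $s$, the others do not change, and all cylinders of $\partial P$ have height at least $s$. Let $[\tau,2\tau]$ be a dyadic interval that meets the parameter range of a piece, and let $s$ vary over $U_\tau$. There $\delta\geq1-C\tau^{-1/6}$ by Lemma~\ref{lem:pants}. Together with Corollary~\ref{cor:osc}, this shows that $u$ has oscillation at most $C\tau^{-1/70}$ on $U_\tau$ for large $\tau$. By Lemma~\ref{lem:length}, the interval has length at most $C\tau^{-1/140}$. These bounds are summable, and~\eqref{eq:qc} handles bounded $\tau$.
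\end{proof}

\section{Degenerating a One-Holed Torus}\label{sec:torus}

Let $Y\subset S$ be an incompressible one-holed torus. Fix an identification of $Y$ with the square torus minus a disc. For $|z|<1$, let $E_z=\CC/\{w+z\bar w:w\in\ZZ[i]\}$. Let $W$ be any marked conformal structure on $S-Y$, with its boundary parametrized analytically by $\RR/\ZZ$. Remove the disc of radius $|e^{-2\pi h}|$ about $0$ from $E_z$, and glue in $W$ by $x\mapsto e^{-2\pi h+2\pi ix}$. This gives a point
\[ X_W(z,h)\in\calT,\qquad \re h>h_0(z)=\frac1{2\pi}\log\frac2{1-|z|}, \]
which depends holomorphically on $(z,h)$. It contains a cylinder of complex modulus $h-h_0(z)$ about $\partial Y$, and changing $h$ changes only that cylinder.

We write $z=\tanh(T/2)e^{i\theta}$, so that $T$ is the hyperbolic distance from $0$ to $z$. Means and probabilities refer to the uniform measure in $\theta$. No constant in this section depends on $Y$ or $W$ unless we say so.

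\begin{lemma}\label{lem:mean}
For each $T\geq1$ there is $H(T)$ such that, for all $H\geq H(T)$, the mean of $u(X_W(z,H))-\frac12$ over the circle of hyperbolic radius $T$ is at most $CT^{-3/2}$. The constant $C$ is independent of $T$.
\end{lemma}

\begin{proof}
Let $a,b$ be the standard generators of $\pi_1Y$, and let $\beta_z$ be a shortest curve of $E_z$. For large $T$, call $\theta$ \emph{typical} if $\ell(a)\leq T^2$ and the Farey distance from $a$ to $\beta_z$ exceeds $n=\lfloor T/(20\log T)\rfloor$.

We first show that $\theta$ is typical with probability $1-O(T^{-2})$. The length $\ell(a)$ is positive and harmonic in $z$, and it is bounded at $z=0$ by~\eqref{eq:modulus}. So the first condition fails with probability $O(T^{-2})$. For the second, rescale $E_z$ to unit area. A vector $v\in\ZZ^2$ then has squared length $e^Tv_1^2+e^{-T}v_2^2$, where $v_1,v_2$ are its coordinates in axes rotated by $\theta/2$. If $v$ is shortest, this is at most $2$. That requires $|v|\leq2e^{T/2}$, and it happens with probability at most $Ce^{-T/2}/|v|$. If $v$ is within Farey distance $n$ of $a$, then the continued fraction of its slope has at most $2n+2$ digits, and $|v|$ is at least a constant times the product of the nonzero digits. The sum of $1/|v|$ over all these $v$ is therefore at most $(CT)^{2n+2}$. So the second condition fails with probability $O(e^{-T/4})$.

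Now fix $T$. Consider any sequence of choices of $M,Y,W,\theta$ and $H$, with $H\to\infty$. By~\eqref{eq:modulus}, the traces of $a,b,ab$ are bounded, so we may assume that they converge. We may also assume that $\beta_z$ is a constant class $\beta$. Again by~\eqref{eq:modulus}, $\tr[a,b]\to\pm2$. If the limit were $2$, the limiting character would be reducible, and the pair $([a,b],a)$ would eventually violate J{\o}rgensen's inequality. So the limit is $-2$, and the representations of $\pi_1Y$ converge up to conjugacy. By~\cite{Jor}, the limit $\rho$ is a punctured torus group.

The group $\rho$ contains a parabolic, so $\delta(\rho)\geq\frac12$. For large $H$, the curve $\beta$ is the core of an annulus of modulus at least $\frac12$. Hence $|\tr\rho(\beta)|$ is at most a universal constant. If $T$ is large and the angles are typical, the two parts of Lemma~\ref{lem:torus} give $2-\delta(\rho)\leq CT^{-2}\log^3T$.

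By lower semicontinuity of the critical exponent, there is therefore an $H(T)$ such that the following holds for $H\geq H(T)$. We have $\delta\geq\frac14$ for all $\theta$, and, if $T$ is large, $2-\delta\leq CT^{-3/2}$ for all typical $\theta$. The lemma follows, since $u-\frac12=(2-\delta)/(2\delta)$.
\end{proof}

\begin{lemma}\label{lem:radial}
Suppose that $H\geq H(T)$ and that $X_W(\cdot,H)$ is defined on the closed disc of hyperbolic radius $2T$. Then the radial segments from radius $T$ to radius $2T$ have mean pressure length at most $CT^{-1/4}$.
\end{lemma}

\begin{proof}
Let $f(t)$ be the mean of $u-\frac12$ at radius $t$. By~\eqref{eq:hessian}, the function $u$ is superharmonic and $\|\partial_t\|^2\leq-\Delta u/u\leq-2\Delta u$, where $\Delta$ is the hyperbolic Laplacian. Superharmonicity and Harnack's inequality give $0\leq-f'\leq f$. So the mean of $\int_T^{2T}\|\partial_t\|^2\,dt$ is at most
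\[ -2\int_T^{2T}\big(f''+f'\coth t\big)\,dt\leq6f(T)\leq CT^{-3/2}. \]
Now apply Cauchy--Schwarz.
\end{proof}

Put $z_j=\tanh(2^{j-1})e^{i\theta}$ for $j\geq1$. Fix once and for all an increasing sequence $H_j\geq\max\{H(2^j),\,2h_0(z_{j+1}),\,2^{140j}\}$, and define
\[ p_j^W(\theta)=X_W(z_j,H_j). \]

\begin{proposition}\label{prop:escape}
For almost every $\theta$, we have $\delta(p^W_j(\theta))\to2$, and $p_j^W(\theta)$ converges to a point $\xi_Y(\theta)\in\widehat\calT$. Any two choices of $W$ give the same limit for almost every $\theta$. There are constants $C_j$ and $\epsilon_j\to0$ such that, with probability at least $1-\epsilon_j$,
\begin{equation}\label{eq:escape}
\dP\big(X_W(0,1),\xi_Y(\theta)\big)\leq C_j\sqrt{2-\delta(X_W(0,1))}+\epsilon_j .
\end{equation}
\end{proposition}

\begin{proof}
Travel from $p_j^W$ to $p^W_{j+1}$ by first moving $z$ radially and then increasing $h$. By Lemmas~\ref{lem:mean} and~\ref{lem:radial}, outside an event of probability $C2^{-j/8}$, the radial part has length at most $2^{-j/8}$ and $2-\delta(p^W_{j+1})\leq2^{-j}$. Apply Corollary~\ref{cor:osc} to the second part. For large $j$, the oscillations on the relevant dyadic discs sum to less than $\frac14$, so $\delta>1$ on all of these discs. By Lemma~\ref{lem:length}, the second part has length at most $CH_j^{-1/140}\leq C2^{-j}$.

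Summing over $j$ proves convergence. It also shows that $\dP(p_j^W,\xi_Y(\theta))\leq\epsilon_j=C2^{-j/8}$ with probability at least $1-\epsilon_j$. There is a quasiconformal map from $X_W(0,1)$ to $p^W_j$ that is the identity on $W$ and whose dilatation is bounded in terms of $j$. So~\eqref{eq:escape} follows from~\eqref{eq:qc}.

Finally, $p_j^W$ and $p_j^{W'}$ are $K$-quasiconformal, where $K$ depends on $W$ and $W'$ but not on $j$. Since $\delta(p^W_j)\to2$, their distance tends to $0$ by~\eqref{eq:qc}.
\end{proof}

\begin{proposition}\label{prop:disjoint}
If $Y$ and $Y'$ are disjoint incompressible one-holed tori, then $\xi_Y(\theta)$ and $\xi_{Y'}(\theta')$ are almost everywhere equal to one and the same point of $\widehat\calT$.
\end{proposition}

\begin{proof}
Choose a structure $W'$ on $S-Y'$ in which $Y$ is glued in with parameters $(0,1)$. For almost every $\theta'$, the points $q_k=p_k^{W'}(\theta')$, formed using $Y'$, converge to $\xi_{Y'}(\theta')$ and satisfy $\delta(q_k)\to2$. Fix such a $\theta'$. With respect to $Y$, each $q_k$ has the form $X_{W_k}(0,1)$. Apply~\eqref{eq:escape}, and let first $k$ and then $j$ tend to infinity. This shows that $\dP(q_k,\xi_Y(\theta))\to0$ in probability. Hence $\xi_Y(\theta)=\xi_{Y'}(\theta')$ for almost every $\theta$.
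\end{proof}

When $Y$ is disjoint from such a $Y'$, we write $\xi_Y$ for this point. Comparison with $Y'$ shows that it does not depend on how $Y$ was identified with the square torus.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For each component $S_0$ of $S$, choose a Lagrangian subspace $\calK\subset H_1(S_0;\QQ)$ that contains the kernel of the map to $H_1(M;\QQ)$. If $S_0=\partial M$, then $\calK$ is this kernel. By a \emph{plane} we mean a subgroup $\langle a,b\rangle\subset H_1(S_0;\ZZ)$ with intersection number $a\cdot b=1$. A plane is \emph{transverse} if it meets $\calK$ trivially, and a one-holed torus is transverse if its homology is. A transverse torus has noncyclic image in $\Gamma$, so it is incompressible.

Transverse planes exist even for real Lagrangians. Indeed, take a primitive $a\notin\calK$. The integral classes $b$ with $a\cdot b=1$ span the homology, so they do not all lie in $\calK+\RR a$.

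\begin{lemma}\label{lem:connected}
If $S$ is connected of genus $g\geq3$, then any two transverse tori are joined by a chain of transverse tori in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
\emph{Step 1: any two transverse planes are joined by a chain of transverse planes in which consecutive terms are orthogonal.} Let $\pi$ be the projection to $H_1(S;\QQ)/\calK$. For any subspace $U$ we have $U^\perp+\calK=(U\cap\calK)^\perp$, and hence
\begin{equation}\label{eq:rank}
\dim\pi(U^\perp)=g-\dim(U\cap\calK).
\end{equation}

Suppose first that the planes are $\langle a,b\rangle$ and $\langle a,b'\rangle$. They lie in the span $U$ of $a$, $b$ and a primitive vector of $\langle a,b\rangle^\perp$. Since $g\geq3$, the subspace $U^\perp$ contains a plane. One of the basis vectors of that plane, say $a_1$, is not in $\calK$. The integral classes $b_1\in U^\perp$ with $a_1\cdot b_1=1$ span $U^\perp$. As $\dim(U\cap\calK)\leq1$, equation~\eqref{eq:rank} lets us choose $b_1$ with $\pi b_1\notin\QQ\pi a_1$. Then $\langle a_1,b_1\rangle$ is transverse and orthogonal to both planes. So all transverse planes that contain a given primitive $a\notin\calK$ lie in one chain class, which we denote by $[a]$.

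Next suppose that $a,a'\notin\calK$ form a basis of a direct summand. The solutions of $a\cdot b=a'\cdot b=1$ form a coset of a lattice whose image under $\pi$ has rank at least $g-1\geq2$, by~\eqref{eq:rank}. So some solution has $\pi b\notin\QQ\pi a\cup\QQ\pi a'$, and then $[a]=[b]=[a']$.

Finally, let $a,a'\notin\calK$ be any primitive vectors. A complement of the smallest direct summand containing them has rank at least $2g-2>g$. It therefore contains a primitive $a''\notin\calK$, and $[a]=[a'']=[a']$. This completes Step~1.

\emph{Step 2: some orbit of the Torelli group lies in a single chain class of transverse tori.} We use Putman's method~\cite{Put}. Let $Y_0$ be the first handle in the standard picture of the Lickorish generators~\cite{FM}. Only one generator moves $Y_0$, and that generator fixes the third handle. Hence any two one-holed tori are joined by a chain, if we ignore transversality.

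The Torelli group is finitely generated for $g\geq3$~\cite{Joh}. Choose chains from $Y_0$ to its images under a finite symmetric generating set. Transversality is a nonempty Zariski open condition, and $\Sp_{2g}(\ZZ)$ is Zariski dense in the connected group $\Sp_{2g}$. So some mapping class $f$ makes all of the finitely many tori in these chains transverse. The Torelli group is normal and preserves transversality. Therefore the Torelli orbit of $fY_0$ lies in one chain class of transverse tori.

\emph{Step 3.} The mapping classes that preserve a one-holed torus $Y$ induce all of $\Sp(H_1Y)\times\Sp((H_1Y)^\perp)$~\cite{FM}. This has two consequences. Every plane orthogonal to $H_1Y$ is the homology of a torus disjoint from $Y$, and two tori with the same homology differ by an element of the Torelli group. So the chains of Step~1 lift, and they join every transverse torus to the orbit found in Step~2.
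\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first claim that $\xi_Y$ is the same point $\xi\in\widehat\calT$ for all transverse tori $Y$. If $S$ is connected, then its genus is at least $3$, and the claim follows from Lemma~\ref{lem:connected} and Proposition~\ref{prop:disjoint}. If $S$ is disconnected, then each component contains an incompressible torus, and tori on different components are disjoint. In this case Proposition~\ref{prop:disjoint} proves the claim for all incompressible tori.

By Proposition~\ref{prop:reduction}, it suffices to bound $\dP(X,\xi)$ when $X$ has systole at least $c$. There are finitely many topological types of $S$ for a given $\chi(M)$. For each type, fix a point $X_*\in\calT$ and a component $S_0$. The real Lagrangian Grassmannian of $H_1(S_0;\RR)$ is compact, and transversality is an open condition. So there are tori $Y_1,\dots,Y_k\subset S_0$ such that every Lagrangian is transverse to one of them. For each $Y_i$, fix a surface $X_i=X_{W_i}(0,1)$ as in Section~\ref{sec:torus}. These choices do not depend on $M$.

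By Mumford's compactness theorem, we can change the identification of $S$ with a subsurface of $\partial M$ so that $X$ is at bounded Teichm\"uller distance from $X_*$. It is then at bounded Teichm\"uller distance from every $X_i$. Choose $i$ such that $Y_i$ is transverse. The distance $\dP(X,X_i)$ is bounded by~\eqref{eq:qc}. The distance $\dP(X_i,\xi)$ is bounded by~\eqref{eq:escape}, applied with a fixed $j$ for which $\epsilon_j<1$. This proves the bound on the diameter.

Now let $S=\partial M$, so that $\chi(S)=2\chi(M)$. The covering $\calT\to CC(M)$ is onto and $1$-Lipschitz, so $CC(M)$ is bounded. An orientation-preserving homeomorphism $f$ of $M$ acts isometrically on $\widehat\calT$ and takes $\xi_Y$ to $\xi_{fY}$. It preserves incompressibility, and it preserves transversality when $\partial M$ is connected. Hence it fixes $\xi$, and it also fixes the image of $\xi$ in the completion of $CC(M)$.
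\end{proof}

\end{document}
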